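# Zero-cycles and rational points on the surfaces $f+tg=0$ over a global function field: a direct proof

Claude

*Autonomous unpublished manuscript*

*Résumé.* Soit $\mathbf F$ un corps fini. D'après Colliot-Thélène et Swinnerton-Dyer, l'obstruction de Brauer–Manin décide de l'existence d'un zéro-cycle de degré 1 sur une $\mathbf F(t)$-surface lisse $f+tg=0$ de degré premier à la caractéristique, et de celle d'un point rationnel si ce degré vaut 3. Nous en donnons une démonstration courte, valable en toute caractéristique, fondée sur l'évaluation d'une seule algèbre cyclique.

*Summary.* Let $f,g$ be quaternary forms of degree $d$ over a finite field $\mathbf F$. For $d$ prime to the characteristic, Colliot-Thélène and Swinnerton-Dyer showed that the Brauer–Manin obstruction decides whether a smooth $\mathbf F(t)$-surface $f+tg=0$ has a zero-cycle of degree 1 and, when $d=3$, whether it has a rational point. We give a short proof, valid in every characteristic, based on the evaluation of a single cyclic algebra.

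## § 1. Introduction

Consider a smooth, projective, geometrically integral variety $X$ over a global field $k$. By the reciprocity law, the following condition is necessary for $X$ to carry a zero-cycle of degree 1.

**(BM)** *There are zero-cycles $z_v$ of degree 1 on $X_{k_v}$, one for each place $v$ of $k$, with $\sum_v \mathrm{inv}_v\,A(z_v)=0$ for every $A\in\mathrm{Br}(X)$.*

Work of Colliot-Thélène and Sansuc [CT/S81], Kato and Saito [K/S86], Saito [S89] and Colliot-Thélène [CT99] suggests the converse.

**Conjecture** *Condition (BM) is sufficient for $X$ to carry a zero-cycle of degree 1.*

Colliot-Thélène and Swinnerton-Dyer ([CT/SD12], Theorem 4) proved this for smooth surfaces $f+tg=0$ in $\mathbf P^3$ over $\mathbf F(t)$, where $f,g$ are forms over the finite field $\mathbf F$ whose degree $d$ is prime to $p=\mathrm{char}(\mathbf F)$. They use Saito's reduction to the integral Tate conjecture for 1-cycles on a smooth model, together with resolution theorems of Abhyankar and Cossart. Later results over function fields, due to Parimala and Suresh [P/S16], Tian [T25], and Tian and Xu [T/X26], also go through the integral Tate conjecture and leave aside the prime $p$.

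Two remarks in [CT/SD12] ask for a proof by explicit Brauer classes. Section 2 gives one, to my knowledge the first. If a prime $\ell$ divides the degrees of all closed points of the curve $f=g=0$, we form the cyclic algebra attached to the constant extension of degree $\ell$ and the function $g/x_0^d$. It is unramified on $X$, and its local invariants on cycles of degree 1 add up to $1/\ell$. The only arithmetic inputs are the Weil estimates for curves and the formula for the invariant of a cyclic algebra. No model of $X$ is needed, and $p$ may divide $d$.

For geometrically rational surfaces, the analogous statement for *rational points* is conjectured in [CT/S80]. Theorem 6 of [CT/SD12] proves it for the cubic surfaces $f+tg=0$ when $p\ne3$, by examining the possible decompositions of the curve $f=g=0$. For $p\neq 3$ one can now treat all smooth cubic surfaces over global function fields, by combining two much deeper results: [T25], and the Cassels–Swinnerton-Dyer conjecture for surfaces, proved by Alexeev and Schreieder [A/S26] after work of Coray and Voisin. Section 3 uses neither. It keeps the strategy of [CT/SD12], replaces the case analysis by one inequality, and includes $p=3$.

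## § 2. Zero-cycles of degree 1, for any degree and any characteristic

From now on $\mathbf F$ is a finite field, $\sigma\in\mathrm{Gal}(\overline{\mathbf F}/\mathbf F)$ is the Frobenius, $k=\mathbf F(t)$, and $\infty$ is the pole of $t$. We fix nonproportional forms $f,g\in\mathbf F[x_0,\dots,x_3]$ of degree $d$, and set
$$X=\{f+tg=0\}\subset\mathbf P^3_k,\qquad \Gamma=\{f=g=0\}\subset\mathbf P^3_{\mathbf F}.$$
We assume that $X$ is smooth. It is then geometrically integral, so $f$ and $g$ are coprime and $\Gamma$ is a curve of degree $d^2$. The curve $\Gamma_k$ is the divisor cut out on $X$ by $g=0$; we denote this divisor by $\Gamma$ too. We write $H$ for the plane section $x_0=0$.

A *component* will mean an irreducible component of $\Gamma_{\overline{\mathbf F}}$, with its reduced structure. Its *conjugates* are the members of its orbit under $\sigma$. They all have the same multiplicity in $\Gamma$. A component with $n$ conjugates is defined over the extension of $\mathbf F$ of degree $n$, so the Weil estimates [L/W54] give:

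**(W)** *If some component has exactly $n$ conjugates, then for every large $m$ the curve $\Gamma$ has a closed point of degree dividing $nm$.*

Let $\ell$ be a prime, possibly equal to $p$, and let $E/\mathbf F$ be the extension of degree $\ell$. For a commutative $\mathbf F$-algebra $R$ and $a\in R^\times$, the cyclic algebra
$$(E,a)=\bigoplus_{i=0}^{\ell-1}(R\otimes_{\mathbf F}E)\,u^i,\qquad uc=\sigma(c)u,\quad u^\ell=a,$$
becomes a matrix algebra over $R\otimes_{\mathbf F} E$, and is therefore an Azumaya $R$-algebra. Suppose $L\supset \mathbf F$ is a local field, with normalized valuation $w$ and with residue field of degree $r$ over $\mathbf F$. Then ([Se79], Chapters XIII and XIV)
$$\mathrm{inv}_L\,(E,a)=\frac{r\,w(a)}{\ell}\in\mathbf Q/\mathbf Z\qquad(a\in L^\times).\tag{1}$$

Let $\pi:X_E=X\times_{\mathbf F}E\to X$ be the projection, and write $N$ for the norm of functions and of divisors on $X_E$. Thus $N(D)=D+\sigma D+\dots+\sigma^{\ell-1}D$.

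Our first statement is classical. Functions whose divisor is a norm underlie Manin's explanation ([M86], Chapter VI; see also [J11]) of the counterexamples to the Hasse principle found by Swinnerton-Dyer [SD62] and Mordell. We recall the proof, which is the same for $\ell=p$.

**Theorem 1** *Let $h\in k(X)^\times$, and suppose that $\mathrm{div}(h)=N(D)$ on $X_E$ for some divisor $D$. Then $X$ is covered by the open sets $U$ for which $D$ is principal on $U_E$. There is an Azumaya algebra $A$ on $X$ such that $A|_U\simeq (E,\,h/N(b))$ whenever $D=\mathrm{div}(b)$ on $U_E$.*

*Proof* The divisor $D$ is Cartier, and the semilocal rings $\mathcal O_{X,x}\otimes_{\mathbf F} E$ have trivial Picard group. This gives the first assertion. Inside the $k(X)$-algebra $(E,h)$, consider the sheaf
$$A=\bigoplus_{i=0}^{\ell-1}\pi_*\mathcal O(D+\sigma D+\dots+\sigma^{i-1}D)\,u^i .$$
Suppose $D=\mathrm{div}(b)$ on $U_E$, and put $y=b^{-1}u$. Over $U$, the $i$-th summand is the free $\pi_*\mathcal O$-module generated by
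$$\bigl(b\,\sigma(b)\cdots\sigma^{i-1}(b)\bigr)^{-1}u^i=y^i.$$
Moreover $yc=\sigma(c)y$, and $y^\ell=h/N(b)$ has no zero or pole on $U$. Hence $A|_U$ is the Azumaya algebra $(E,h/N(b))$. QED

The next statement is the heart of the paper.

**Theorem 2** *Suppose that the prime $\ell$ divides the degree of every closed point of $\Gamma$. Then the $k(X)$-algebra $(E,\,g/x_0^d)$ extends to an Azumaya algebra $A$ on $X$. For every place $v$ and every zero-cycle $z$ on $X_{k_v}$,*
$$\mathrm{inv}_v\,A(z)=\begin{cases}0&\text{if } v\neq\infty,\\ \deg(z)/\ell&\text{if } v=\infty.\end{cases}$$

*Proof* Let $C$ be a component, with $n$ conjugates. Taking $m$ prime to $\ell$ in (W), we see that $\ell$ divides $n$. The sum of the conjugates of $C$ is therefore the norm of the divisor $C+\sigma^\ell C+\dots+\sigma^{n-\ell}C$, which is defined over $E$. Summing over the orbits with their multiplicities, we get $\Gamma=N(\Delta)$ for a divisor $\Delta$ on $X_E$ supported on $g=0$. Then $d^2=\ell\deg\Delta$, so $\ell$ divides $d$, and
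$$\mathrm{div}(g/x_0^d)=\Gamma-dH=N\bigl(\Delta-(d/\ell)H\bigr).$$
Let $A$ be the algebra given by Theorem 1. Taking $b=(x_j/x_0)^{d/\ell}$, we find
$$A\simeq(E,\,g/x_j^d)\quad\text{on the open set } x_j\,g\ne0. \tag{2}$$

By linearity we may take $z$ to be a closed point $P$. Its residue field $L$ is a local field; let $w$ and $r$ be as in (1). Corestriction preserves local invariants, so $\mathrm{inv}_v\,A(z)=\mathrm{inv}_L\,A_P$, where $A_P$ is the fibre of $A$ at $P$. We claim that
$$\mathrm{inv}_L\,A_P=\frac{r\cdot\max(0,-w(t))}{\ell}\quad\text{in }\mathbf Q/\mathbf Z. \tag{3}$$

Suppose first that $\ell$ divides $r$. By Theorem 1, $A_P\simeq(E,a)$ for some $a\in L^\times$. By (1), both sides of (3) vanish.

Suppose now that $\ell$ does not divide $r$. Choose coordinates $\xi=(\xi_0,\dots,\xi_3)$ for $P$ in the valuation ring of $L$, with some $\xi_j=1$. The reduction of $\xi$ does not lie on $\Gamma$, because $\Gamma$ has no closed point of degree dividing $r$. So one of the two integral elements $g(\xi)$ and $f(\xi)=-t\,g(\xi)$ is a unit. This forces $g(\xi)\ne0$ and
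$$w(g(\xi))=\max(0,-w(t)).$$
By (2) we have $A_P\simeq(E,g(\xi))$, and (3) follows from (1).

If $v\ne\infty$, then $w(t)\ge0$ and (3) gives $0$. The field $k_\infty$ has uniformizer $1/t$ and residue field $\mathbf F$. So for $v=\infty$, the integers $-w(t)$ and $r$ are the ramification index and the residue degree of $L/k_\infty$. Their product is $[L:k_\infty]=\deg P$. QED

The main result on zero-cycles follows at once. It contains Theorem 4 of [CT/SD12].

**Theorem 3** *Let $\mathbf F$ be any finite field and $d\geq 1$ any integer. For $X$ and $\Gamma$ as above, with $X$ smooth, these three properties are equivalent:*

*(i) $X$ satisfies (BM);*

*(ii) the $\mathbf F$-curve $\Gamma$ has a zero-cycle of degree 1;*

*(iii) the $k$-surface $X$ has a zero-cycle of degree 1.*

*Proof* If (ii) fails, some prime $\ell$ divides the degree of every closed point of $\Gamma$. The algebra of Theorem 2 then satisfies
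$$\sum_v\mathrm{inv}_v\,A(z_v)=1/\ell\neq0$$
for every family $\{z_v\}$ of local zero-cycles of degree 1, so (i) fails. Thus (i) implies (ii). The inclusion $\Gamma_k\subset X$ shows that (ii) implies (iii). The reciprocity law shows that (iii) implies (i). QED

**Remark** Colliot-Thélène and Levine [CT/L10] proved the equivalence of (ii) and (iii) over an arbitrary field of constants. Their theorem is an input in [CT/SD12]. Here its finite field case is a by-product.

**Remark** The dimension of $X$ played no role. With the Lang–Weil estimates supplying (W), the same proof gives Theorem 3 for smooth hypersurfaces $f+tg=0$ in any number of variables, at least four. On the other hand, the argument does use the shape of the equation. It does not reprove the intermediate Theorems 2 and 3 of [CT/SD12], which concern arbitrary rational threefolds.

## § 3. Rational points in the cubic case

For $p\neq3$, the next statement is part of Theorem 5 of [CT/SD12]. From that paper we borrow the passage to extensions of 2-power degree. We also borrow the idea of computing intersection numbers on $X$, which is used there when $\Gamma$ consists of three twisted cubics.

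**Theorem 4** *Let $d=3$. If $\Gamma$ has a closed point of degree prime to 3, then it has a closed point whose degree is a power of 2, and $X(k)\ne\emptyset$.*

*Proof* Let $P\in\Gamma(\overline{\mathbf F})$ have $r$ conjugates, with $r$ prime to 3. For the first assertion we are free to replace $\mathbf F$ by a finite extension of 2-power degree. So we may assume that $r$ is odd and that every component has an odd number of conjugates. If some component is fixed by $\sigma$, we conclude by (W), with $m$ a large power of 2.

Otherwise each orbit of components contributes to $\deg\Gamma=9$ a multiple of an odd number $\ge3$, that is, one of $3,5,6,7,9$. A sum of such numbers involving 5 or 7 is never 9. Hence every component has 3 or 9 conjugates, and has degree at most 3.

Let $C$ be a component through $P$, of degree $e\le 3$ and of multiplicity $\mu\geq 1$ in $\Gamma$. The automorphism $\sigma^r$ fixes $P$. As $r$ is prime to 3, it permutes the conjugates of $C$ transitively. So $P$ lies on all the conjugates of $C$, and the same then holds for each of the $r$ conjugates of $P$. In particular $C$ meets each of $\sigma C$ and $\sigma^2C$ in at least $r$ points.

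On the smooth cubic surface $X_{\overline{\mathbf F}(t)}$ we have $\Gamma\sim3H$, and the canonical class is $-H$. Adjunction gives $(C.C)=2p_a(C)-2+e\ge e-2$. Distinct integral curves have nonnegative intersection number, so
$$3e=(C.\Gamma)\ \ge\ \mu\bigl((C.C)+(C.\sigma C)+(C.\sigma^2C)\bigr)\ \ge\ \mu(e-2+2r)\ \ge\ e-2+2r .$$
Thus $r\le e+1\le4$. Since $r$ is prime to 6, we get $r=1$. This proves the first assertion.

Return to the original field $\mathbf F$. As $\Gamma_k\subset X$, the surface $X$ acquires a point after a succession of separable quadratic extensions of $k$. The classical chord construction removes these extensions one at a time. Indeed, let $K'/K$ be one of them, and let $Q\in X(K')$ not be $K$-rational. Then $Q$ and its conjugate span a $K$-line. On this line the cubic form $f+tg$ either vanishes identically or has a residual linear factor over $K$. In both cases $X(K)\neq\emptyset$. QED

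We obtain Theorem 6 of [CT/SD12], now in all characteristics.

**Theorem 5** *Let $\mathbf F$ be any finite field, and let $X\subset\mathbf P^3_k$ be a smooth cubic surface $f+tg=0$ as above. If $X$ has an adelic point orthogonal to $\mathrm{Br}(X)$, or more generally if $X$ satisfies (BM), then $X$ has a $k$-rational point.*

*Proof* By Theorem 3, the curve $\Gamma$ has a zero-cycle of degree 1, hence a closed point of degree prime to 3. Theorem 4 applies. QED

**Remark** Suppose such a cubic surface has points over all completions of $k$ but none over $k$. By Theorem 4, the hypothesis of Theorem 2 holds for $\ell=3$. The invariants of $(E,\,g/x_0^3)$ therefore add up to $1/3$ at every adelic point. This is the explicit obstruction requested in the closing remark of [CT/SD12], and one formula serves for every decomposition of $\Gamma$.

## *References*

[A/S26] V. Alexeev and S. Schreieder, *Two proofs of the Cassels–Swinnerton-Dyer conjecture for cubic surfaces*, arXiv:2609.15930.

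[CT99] J.-L. Colliot-Thélène, *Conjectures de type local-global sur l'image de l'application cycle en cohomologie étale*, in Algebraic K-Theory (1997), Proc. Sympos. Pure Math. **67**, Amer. Math. Soc. (1999) 1–12.

[CT/L10] J.-L. Colliot-Thélène and M. Levine, *Une version du théorème d'Amer et Brumer pour les zéro-cycles*, in Quadratic forms, linear algebraic groups, and cohomology, Dev. Math. **18**, Springer (2010) 215–223.

[CT/S80] J.-L. Colliot-Thélène and J.-J. Sansuc, *La descente sur les variétés rationnelles*, in Journées de géométrie algébrique d'Angers (1979), Sijthoff and Noordhoff (1980) 223–237.

[CT/S81] J.-L. Colliot-Thélène and J.-J. Sansuc, *On the Chow groups of certain rational surfaces: a sequel to a paper of S. Bloch*, Duke Math. J. **48** (1981) 421–447.

[CT/SD12] J.-L. Colliot-Thélène and Sir Peter Swinnerton-Dyer, *Zero-cycles and rational points on some surfaces over a global function field*, Acta Arith. **155** (2012) 63–70. Theorem numbers refer to arXiv:1004.2797.

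[J11] J. Jahnel, *More cubic surfaces violating the Hasse principle*, J. Théor. Nombres Bordeaux **23** (2011) 471–477.

[K/S86] K. Kato and S. Saito, *Global class field theory of arithmetic schemes*, Contemp. Math. **55**, Part I (1986) 255–331.

[L/W54] S. Lang and A. Weil, *Number of points of varieties in finite fields*, Amer. J. Math. **76** (1954) 819–827.

[M86] Yu. I. Manin, *Cubic Forms: Algebra, Geometry, Arithmetic*, 2nd edition, North-Holland, 1986.

[P/S16] R. Parimala and V. Suresh, *Degree 3 cohomology of function fields of surfaces*, Int. Math. Res. Not. (2016), no. 14, 4341–4374.

[S89] S. Saito, *Some observations on motivic cohomology of arithmetic schemes*, Invent. math. **98** (1989) 371–404.

[Se79] J-P. Serre, *Local Fields*, Graduate Texts in Mathematics **67**, Springer, 1979.

[SD62] H. P. F. Swinnerton-Dyer, *Two special cubic surfaces*, Mathematika **9** (1962) 54–56.

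[T25] Z. Tian, *Local-global principle and integral Tate conjecture for certain varieties*, arXiv:2211.15915.

[T/X26] Z. Tian and Z. Xu, *Integral Tate conjecture for one-cycles and local-global principle for rationally connected varieties*, arXiv:2612.03876.
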